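\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\spec}{Spec}

\def\CC{{\mathbb C}}
\def\bP{{\mathbf P}}
\def\Po{{\mathbf P}^1}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cX{{\mathcal X}}
\def\cM{{\mathcal M}}
\def\fg{{\mathfrak g}}
\def\fb{{\mathfrak b}}
\def\la{\lambda}
\def\sta{^{\ast}}
\def\upmo{^{-1}}

\title[Horizontal curves and superminimal surfaces]
{Horizontal curves in flag varieties and the least area of superminimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

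\begin{document}

\begin{abstract}
Let $X$ be a general compact Riemann surface of genus $g$. We first prove a Brill--Noether
inequality for the horizontal curves from $X$ to the flag variety of an arbitrary simple group.
We then deduce that every linearly full superminimal surface $X\to S^{2n}$ has area at least
$\pi n(n+1)(g+2)$. Both bounds are attained in every even genus. The area bound is Calabi's
when $g=0$, and is the Brill--Noether bound on the gonality when $n=1$.
We also determine the least area on a general $k$-gonal surface of any genus $g\geq 2k-2$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This paper is concerned with the least area of a superminimal surface of general conformal
type in a round sphere, and with the Brill--Noether problem for simple groups that underlies it.

Let $X$ be a compact Riemann surface of genus $g$. A non-constant harmonic map
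$\phi\colon X\to S^{2n}$ is called a {\sl superminimal surface} if its derivatives
$\partial^i\phi/\partial z^i$, $i\geq 1$, span an isotropic subspace of $\CC^{2n+1}$ at every point.
Such a map is a conformal minimal immersion, possibly with branch points. It is {\sl linearly full}
if its image lies in no hyperplane through the origin. We ask how small the area of a linearly
full $\phi$ can be, counted with multiplicity, once $n$ and the conformal structure of $X$ are given.

For $g=0$ the answer is classical. Calabi \cite{Ca1} showed that every minimal two-sphere is
superminimal, and that the least area of a linearly full one is $2\pi n(n+1)$. It is attained by
Bor\r{u}vka's sphere of constant curvature. Barbosa \cite{Bar} found all the areas that occur, and
Fern\'andez \cite{Fer} computed the dimension of the moduli spaces. In higher genus, every $X$
admits a superminimal immersion, by Bryant \cite{Br1} for $n=2$ and by Hano \cite{Han} for all
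$n\geq 2$. Chi and Mo \cite{CM} studied the moduli spaces in $S^4$ for a fixed conformal structure,
with particular attention to tori of small area. For $n=1$ the problem asks for the gonality of
$X$. For general $X$ this is the least integer $\geq (g+2)/2$, by the Brill--Noether theorem
\cite{KL,GH}.

One can apply the Brill--Noether theorem to the twistor lift of $\phi$, but in the resulting bound
the contributions of $g$ and of $n$ are only added. We know of no better bound in the literature
for general $n$ and $g$. We will show that the two contributions multiply.

\begin{theo}\label{0.1}
Let $n\geq 1$ and let $X$ be a general compact Riemann surface of genus $g$. Then every linearly
full superminimal surface $\phi\colon X\to S^{2n}$ satisfies
$$\Area(\phi)\geq \pi n(n+1)(g+2),$$
and equality is attained when $g$ is even. If $2\leq k\leq (g+2)/2$ and $X$ is a general $k$-gonal
surface of genus $g$, then the least area is exactly $2\pi n(n+1)k$.
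\end{theo}

This is the case $G=SO_{2n+1}$ of a theorem about all simple groups. The flag variety $G/B$ has an
invariant distribution with one direction for each simple root. A curve tangent to it is called
horizontal, and is called non-degenerate if it moves in each of these directions. For
$G=PGL_{r+1}$ these are the osculating flags of the curves spanning $\bP^r$. Such a curve $f$ has a
degree $d_\la(f)$ for each dominant weight $\la$. We write $|\la|$ for the height of $\la$, and we
say that $\la$ is self-dual if the representation of highest weight $\la$ is. All dominant weights
are self-dual unless $G$ has type $A_l$ with $l\geq 2$, $D_l$ with $l$ odd, or $E_6$.

\begin{theo}\label{0.2}
Let $G$ be a simple group and let $X$ be a general curve of genus $g$. Then every non-degenerate
horizontal curve $f\colon X\to G/B$ satisfies
$$d_\la(f)\geq (g+2)|\la|$$
for all self-dual dominant weights $\la$. When $g$ is even, there is an $f$ giving equality for all
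$\la$ at once. If $2\leq k\leq (g+2)/2$ and $X$ is a general $k$-gonal curve of genus $g$, then the
least value of $d_\la(f)$ is exactly $2k|\la|$.
\end{theo}

The curves attaining these values are the composites of a pencil $X\to\Po$ of least degree with the
orbit of a principal $PGL_2$ in $G/B$. There is one gonality for which we fall short of the exact
value. For the general curve of odd genus $g\geq 3$ we only show that the least degree lies between
$(g+2)|\la|$ and $(g+3)|\la|$, and correspondingly for the area.

These bounds are not the ones a count of parameters predicts. The superminimal surfaces
$X\to S^{2n}$ of area $4\pi d$ have expected dimension $2d+n^2(1-g)$, and this reaches
$\dim SO_{2n+1}$ only when $2d\geq n^2g+n(n+1)$. For $n\geq 2$ and even $g\geq 2$, the minimizers in
Theorem \ref{0.1} lie strictly below this range. Our proof therefore counts ramification points
instead of parameters.

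The idea is best seen for $G=PGL_2$, where it is due to Eisenbud and Harris \cite{EH}. A map
$X\to\Po$ of degree $d$ has $2d+2g-2$ ramification points. Let $X$ specialize to a rational curve with
$g$ elliptic tails. The limit of the map may be constant on a given tail, but it becomes
non-constant after a suitable change of coordinates on the target. A non-constant function on an
elliptic curve has at least three ramification points away from any chosen point. Hence
$2d+2g-2\geq 3g$.

For a general $G$ we use the ramification divisor weighted by $\la$, and we show that each tail
absorbs at least $3|\la|$ of it. Two things have to be supplied. The first is a non-degenerate limit
on each tail, obtained by moving the target within $G$ itself. We get it from the normal form of
Drinfeld and Sokolov \cite{DS}. The second is a sharp bound for elliptic curves, and here
self-duality enters. The invariant bilinear form defines a divisor on $X\times X$ that contains the
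diagonal $2|\la|$ times, and we intersect it with the correspondence given by a pencil. This is the
classical method of correspondences with valence. The same test curves appear in the study of
effective cones of symmetric products, see \cite{Kou}.

In section one we introduce horizontal curves and prove the inequalities that hold on every curve.
In section two we study their limits on the components of a nodal curve. Theorem \ref{0.2} is proved
in section three, in a stronger form with marked points. Section four contains the proof of
Theorem \ref{0.1} and two further applications.

\subsection{Conventions}

We work over $\CC$. A property holds for a general member of an irreducible family if it holds on
a dense Zariski open subset. This subset may depend on $G$, or on $n$.

\begin{description}
\item[$G$] A simple group of adjoint type, with maximal torus $T$ and Borel subgroup $B\supset T$.
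The Lie algebras of $G$ and $B$ are $\fg$ and $\fb$.

\item[$\alpha_i$, $F_i$] The simple roots are $\alpha_1,\dots,\alpha_l$. The vector $F_i$ spans the
root space $\fg_{-\alpha_i}$, and $F=F_1+\dots+F_l$.

\item[$\rho^\vee$] The cocharacter of $T$ with $\langle\alpha_i,\rho^\vee\rangle=1$ for all $i$.

\item[$\la$] A non-zero self-dual dominant weight of $\fg$. The irreducible representation $V_\la$
has highest weight vector $v$ and lowest weight $-\la$.

\item[$c_i$, $|\la|$] We write $\la=\sum c_i\alpha_i$ and $|\la|=\sum c_i$. The numbers $2c_i$ are
positive integers.

\item[$\cO(\mu)$] The line bundle on $G/B$ attached to a weight $\mu$, normalized so that
$\cO(\la)$ is the pull-back of $\cO(1)$ under $hB\mapsto[hv]\in\bP(V_\la)$.
\end{description}

\section{Horizontal curves}

Throughout this section $X$ is an arbitrary smooth connected projective curve of genus $g$.

\subsection{Degree and ramification}

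The tangent bundle of $G/B$ is associated to the $B$-module $\fg/\fb$. The image of each $F_i$ spans
a submodule, on which $B$ acts through $-\alpha_i$. These lines define a $G$-invariant subbundle
$$H=\cO(\alpha_1)\oplus\dots\oplus\cO(\alpha_l)\subset T_{G/B}.$$

\begin{defi}
A morphism $f\colon X\to G/B$ is horizontal if $df$ takes values in $H$. In this case $df$ has
components $\varphi_i\in H^0(X,K_X\otimes f\sta\cO(\alpha_i))$. We say $f$ is non-degenerate if no
$\varphi_i$ is identically zero, and we then put
$$d_\la(f)=\deg f\sta\cO(\la)\quad{\rm and}\quad R_\la(f)=\sum_i c_i\divi(\varphi_i).$$
We denote by $R_\la(f,p)$ the coefficient of a point $p$ in $R_\la(f)$.
\end{defi}

The same definitions apply over any extension field of $\CC$. Both $d_\la(f)$ and the effective
$\mathbb Q$-divisor $R_\la(f)$ are unchanged when $f$ is translated by an element of $G$. Taking
degrees gives the Pl\"ucker formula
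\begin{equation}\label{pl}
\deg R_\la(f)=d_\la(f)+(2g-2)|\la|,
\end{equation}
which for general groups goes back to \cite{Giv,Pos}.

The basic example comes from the principal $\mathfrak{sl}_2$-triple $(E,2\rho^\vee,F)$ of Kostant
\cite{Ko1}. It defines a homomorphism $PGL_2\to G$ and an equivariant morphism
$$\iota\colon\Po\longrightarrow G/B,\qquad \iota(z)=\exp(zF)B.$$
This curve is horizontal, and by equivariance its $\varphi_i$ vanish nowhere. Hence
$d_\la(\iota)=2|\la|$ by (\ref{pl}). For a map $\pi\colon X\to\Po$ of degree $k\geq 1$ with
ramification divisor $R_\pi$, the composite $\iota\circ\pi$ is non-degenerate and
\begin{equation}\label{comp}
d_\la(\iota\circ\pi)=2k|\la|,\qquad R_\la(\iota\circ\pi)=|\la|\,R_\pi .
\end{equation}

The following lemma is well known in the theory of opers, see \cite{Fre}.

\begin{lemm}\label{cell}
Let $f$ be a non-degenerate horizontal curve and let $y\in G/B$. Then $f(X)$ meets the open orbit of
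the stabilizer of $y$.
\end{lemm}

\begin{proof}
We may take $y$ to be the base point. Some dense open subset of $X$ is mapped into a single Bruhat
cell $BwB/B$. Choose a point $x$ in this subset where no $\varphi_i$ vanishes. After translating $f$
by an element of $B$ and then by a representative of $w\upmo$, the point $f(x)$ becomes the base
point and the cell becomes the orbit of $w\upmo Bw$. The tangent space of this orbit is the sum of
the $\fg_{-\alpha}$ with $\alpha>0$ and $w\alpha<0$. It contains a vector $\sum a_iF_i$ with all
$a_i\neq0$. Thus $w\alpha_i<0$ for all $i$, so $w$ is the longest element.
\end{proof}

\subsection{The osculating correspondence}

Since $\la$ is self-dual, $V_\la$ carries a non-degenerate invariant bilinear form
$\langle\ ,\ \rangle$. It defines an invariant section of $\cO(\la)\boxtimes\cO(\la)$ on
$G/B\times G/B$. This section has no zeros on the open $G$-orbit, because the highest and the lowest
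weight vectors pair non-trivially. We fix a non-degenerate horizontal curve $f$, and let
$$P\in H^0\bigl(X\times X,\ f\sta\cO(\la)\boxtimes f\sta\cO(\la)\bigr)$$
be the pull-back of this section.

\begin{lemm}\label{ord}
For every $p\in X$, the section $P(p,\cdot)$ of $f\sta\cO(\la)$ is non-zero, and it vanishes at $p$
to order at least $2|\la|+2R_\la(f,p)$. Consequently
\begin{equation}\label{onept}
d_\la(f)\geq 2|\la|+2R_\la(f,p),
\end{equation}
and the divisor of $P$ contains the diagonal with multiplicity at least $2|\la|$.
\end{lemm}

\begin{proof}
The section is non-zero by Lemma \ref{cell}, applied to $y=f(p)$.

We translate $f$ so that $f(p)$ is the base point, and choose a local coordinate $z$ centered at
$p$. Then $f(z)=u(z)B$, where $u$ is a holomorphic map to the unipotent radical of the opposite
Borel subgroup and $u(0)=1$. The horizontality of $f$ reads
$$u\upmo u'=\sum_i\varphi_i(z)F_i .$$
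Let $r_i=\ord_0\varphi_i$. We let $u$ act on $V_\la$ and decompose it as $u=\sum_\beta u_\beta$, where
$u_\beta$ lowers weights by $\beta=\sum b_i\alpha_i$, with all $b_i\geq0$. Then $u_0=1$, and for
$\beta\neq0$
$$u_\beta(0)=0,\qquad u_\beta'=\sum_{i:\,b_i>0}\varphi_i\,u_{\beta-\alpha_i}F_i .$$
By induction on $\sum b_i$ we obtain $\ord_0u_\beta\geq\sum b_i(r_i+1)$. The vector $v$ is orthogonal
to all weight spaces except that of weight $-\la$. Therefore
$$P(p,z)=\langle v,u(z)v\rangle=\langle v,u_{2\la}(z)v\rangle$$
vanishes to order at least $\sum 2c_i(r_i+1)=2|\la|+2R_\la(f,p)$.

Inequality (\ref{onept}) follows. So does the last assertion, since the multiplicity of the diagonal
equals the order of $P(p,\cdot)$ at $p$ for general $p$.
\end{proof}

\begin{prop}\label{plane}
Suppose $X$ maps birationally onto a plane curve of degree $e\geq3$. Then every non-degenerate
horizontal curve $f\colon X\to G/B$ satisfies
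$$d_\la(f)\geq 2|\la|\Bigl(1+\frac{g}{e-2}\Bigr).$$
\end{prop}

\begin{proof}
Let $\Delta$ be the diagonal and $D=\divi(P)-2|\la|\Delta$. This divisor is effective by
Lemma \ref{ord}. On each irreducible component of $D$ other than $\Delta$ we choose a point $(x,y)$
such that $x$ and $y$ have distinct images in the plane. This is possible because the map to the
plane identifies only finitely many pairs of distinct points. Each chosen pair spans a line.

Let $\pi\colon X\to\Po$ be the projection from a smooth point of the plane curve lying on none of
these lines. It has degree $k=e-1$ and separates each chosen pair. Hence the effective divisor
$$\Gamma=X\times_{\Po}X-\Delta$$
contains no component of $D$ other than possibly $\Delta$. It does not contain $\Delta$ either,
because $\pi$ is generically \'etale. Thus $D\cdot\Gamma\geq0$.

The curve $\Gamma$ has degree $k-1$ over each factor, and $\Delta\cdot\Gamma=2k+2g-2$. Therefore
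$$2(k-1)\,d_\la(f)\geq 2|\la|\,(2k+2g-2),$$
which is the stated inequality.
\end{proof}

\begin{coro}\label{gap}
If $g\geq1$, then every non-degenerate horizontal curve $f\colon X\to G/B$ has
$d_\la(f)\geq4|\la|$. This value is attained if and only if $X$ is elliptic or hyperelliptic.
\end{coro}

\begin{proof}
Every curve of genus $g\geq1$ has a plane model of degree $g+2$. For $g=1$ this is the plane cubic.
For $g\geq2$ we project an embedding of degree $g+3$ in $\bP^3$ \cite[IV.6.1]{Har} from a general
point of the curve. Proposition \ref{plane} then gives the inequality.

If $X$ is not a double cover of $\Po$, the projection of its canonical model from $g-3$ general
points is a plane model of degree $g+1$, and the inequality is strict. For double covers the value
is attained, by (\ref{comp}).
\end{proof}

We can now state the estimate that will be applied to elliptic tails.

\begin{coro}\label{tail}
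Let $X$ be an elliptic curve, $p\in X$ a point, and $f\colon X\to G/B$ a non-degenerate horizontal
curve. Then
$$\sum_{x\neq p}R_\la(f,x)\geq 3|\la|.$$
\end{coro}

\begin{proof}
By (\ref{pl}) the left side equals $d_\la(f)-R_\la(f,p)$. By (\ref{onept}) this is at least
$\frac12d_\la(f)+|\la|$, and $d_\la(f)\geq4|\la|$ by Corollary \ref{gap}.
\end{proof}

\section{Degenerations of horizontal curves}

Let $A=\CC[\![t]\!]$ and $K=\CC(\!(t)\!)$. In this section $\cX\to\spec A$ is a flat projective family
of connected nodal curves, with smooth generic fiber $\cX_K$ and special fiber $\cX_0$, and
$$f_K\colon\cX_K\longrightarrow G/B$$
is a non-degenerate horizontal curve over $K$. We fix an irreducible component of $\cX_0$ and denote
its normalization by $C$. We let $C^\circ\subset C$ be the complement of the preimages of the nodes,
and regard it as an open subset of $\cX_0$. By a base change we mean the adjunction of a root of
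$t$. It does not alter $\cX_0$, and we keep the same notation after making one.

\subsection{Non-degenerate limits}

Since $G/B$ is proper, $f_K$ extends over the generic point of $C^\circ$ and so induces a morphism
$C\to G/B$. This morphism is horizontal, but it is usually degenerate. We will remove the degeneracy
by a translation. The following growth estimate is of the kind used in the regularity criteria for
linear differential equations.

\begin{lemm}\label{growth}
Let $\cO$ be a discrete valuation ring with uniformizer $t$ and fraction field $\cK$. Let $\partial$
be a derivation of $\cK$ with $\partial\cO\subset\cO$ and $\partial t=0$. Suppose that
$\Phi\in GL_N(\cK)$ satisfies
$$\Phi\upmo\partial\Phi=t^{-s}M,$$
where $s$ is a positive integer and $M$ has entries in $\cO$. Then $M$ is nilpotent modulo $t$.
\end{lemm}

\begin{proof}
Let $\nu$ denote the least valuation of the entries of a matrix. The assumptions on $\partial$ give
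$\nu(\partial^j\Phi)\geq\nu(\Phi)$ for all $j$. Put $M_j=t^{js}\Phi\upmo\partial^j\Phi$. Then
$$\nu(M_j)\geq js+\nu(\Phi\upmo)+\nu(\Phi),$$
which is positive for large $j$. On the other hand $M_1=M$ and $M_{j+1}=MM_j+t^s\partial M_j$. By
induction $M_j$ has entries in $\cO$ and is congruent to $M^j$ modulo $t$.
\end{proof}

We need two standard facts about the principal triple $(E,2\rho^\vee,F)$. The centralizer of $E$ in
$\fg$ has a basis $S_1,\dots,S_l$ with $[\rho^\vee,S_j]=m_jS_j$, where the $m_j$ are positive integers.
Let $\cK$ be a field containing $\CC$.

\smallskip\noindent
(i) (Kostant \cite{Ko2}) The element $F+\sum a_jS_j$, with $a_j\in\cK$, is nilpotent only if all
$a_j$ are zero.

\smallskip\noindent
(ii) (Drinfeld--Sokolov \cite{DS}, see also \cite{Fre}) Let $\partial$ be a $\CC$-linear derivation of
$\cK$, and let $M\in\sum\varphi_iF_i+\fb(\cK)$ with all $\varphi_i\in\cK^\times$. Then there is a
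$b\in B(\cK)$ such that $\Ad(b\upmo)M+b\upmo\partial b$ has the form $F+\sum a_jS_j$.

\begin{prop}\label{aspect}
After a base change, there is a $\gamma\in G(K)$ such that the morphism $f_C\colon C\to G/B$ induced by
$\gamma f_K$ is a non-degenerate horizontal curve.
\end{prop}

\begin{proof}
Let $\cK$ be the function field of $\cX$, and let $\cO\subset\cK$ be the local ring at the generic
point of $C^\circ$. It is a discrete valuation ring with uniformizer $t$; let $\nu$ be its valuation.
Choose a $z\in\cO$ that is not constant on $C$. Then $z$ is a relative \'etale coordinate at the
generic point of $C^\circ$, so the $K$-linear derivation $\partial=d/dz$ of $\cK$ preserves $\cO$.

The projection $G\to G/B$ is Zariski locally trivial, so $f_K$ lifts to a point $\Phi\in G(\cK)$.
Because $f_K$ is horizontal and non-degenerate, (ii) applies to $\Phi\upmo\partial\Phi$. After
replacing $\Phi$ by $\Phi b$ we have
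\begin{equation}\label{normal}
\Phi\upmo\partial\Phi=F+\sum a_jS_j,\qquad a_j\in\cK.
\end{equation}

We claim that all $a_j$ lie in $\cO$. Otherwise the number
$$s=\max_j\frac{-\nu(a_j)}{m_j+1}$$
is positive, and after a base change it is an integer. Let $\tau=\rho^\vee(t^s)\in T(K)$ and
$\Phi_1=\Phi\tau\upmo$. Since $\partial\tau=0$,
$$\Phi_1\upmo\partial\Phi_1=t^{-s}\Bigl(F+\sum t^{s(m_j+1)}a_jS_j\Bigr).$$
The coefficients $t^{s(m_j+1)}a_j$ lie in $\cO$, and at least one of them is a unit. By (i), the
element in parentheses is not nilpotent modulo $t$. This contradicts Lemma \ref{growth}, applied in
the adjoint representation, and proves the claim.

From now on we view $G$ as a closed subgroup of $SL(\fg)$. Let $p$ be a general point of $C^\circ$,
and subtract a constant from $z$ so that $z(p)=0$. Then the completion of $\cO_{\cX,p}$ is
$A[\![z]\!]$, the $a_j$ lie in $\cO_{\cX,p}$, and the entries of $\Phi$ lie in $\cO_{\cX,p}[1/t]$. In
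particular $\Phi$ can be evaluated at $z=0$. We put
$$\gamma=\Phi(0)\upmo\in G(K)\quad{\rm and}\quad\Psi=\gamma\Phi.$$
The matrix $\Psi$ satisfies the differential equation (\ref{normal}), whose coefficients lie in
$A[\![z]\!]$, and $\Psi(0)=1$. Since $A$ contains $\mathbb Q$, the recursion for the Taylor coefficients
shows that the entries of $\Psi$ lie in $A[\![z]\!]$. By faithful flatness of the completion,
$A[\![z]\!]\cap\cK=\cO_{\cX,p}$. Hence $\Psi\in G(\cO_{\cX,p})$.

Thus $\Psi$ restricts to a rational map $\bar\Psi$ from $C$ to $G$, and $f_C=\bar\Psi B$. Reducing
(\ref{normal}) modulo $t$ gives $\bar\Psi\upmo\partial\bar\Psi\in F+\fb$. This says that $f_C$ is
horizontal and non-degenerate.
\end{proof}

\subsection{Specialization of the ramification}

The element $\gamma$ depends on the component $C$, but the degree and the ramification divisor of
$\gamma f_K$ do not. We let $\bar R$ be the closure in $\cX$ of the divisor $R_\la(f_K)$, with its
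multiplicities.

\begin{lemm}\label{spec}
Let $f_C$ be as in Proposition \ref{aspect}. Then $d_\la(f_C)\leq d_\la(f_K)$, and for every
$x\in C^\circ$ the local intersection number of $\bar R$ with the special fiber satisfies
$$(\bar R\cdot\cX_0)_x\geq R_\la(f_C,x).$$
\end{lemm}

\begin{proof}
We may assume $\gamma=1$. We replace $\cX$ by its minimal resolution. This inserts chains of rational
curves at the nodes of $\cX_0$, keeps the special fiber reduced, and changes nothing near $C^\circ$.

Now $f_K$ extends to a morphism $f$ on the complement of finitely many closed points of the regular
surface $\cX$. The line bundle $f\sta\cO(\la)$ extends uniquely to a line bundle $\cL$ on $\cX$. The
sections pulled back from $G/B$ extend to $\cL$, and they generate it away from those points. Hence
$\cL$ has non-negative degree on every component of the special fiber, and these degrees add up to
$d_\la(f_K)$. On $C$ the same sections generate the subsheaf $f_C\sta\cO(\la)$ of $\cL|_C$. Thus
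$$\cL|_C=f_C\sta\cO(\la)\otimes\cO_C(Z)$$
for an effective divisor $Z$. This proves the first assertion.

Over the locus where $f$ is defined and $\cX$ is smooth over $A$, the relative differential of $f$
takes values in $H$. Its components define a section
$$\varphi=\prod_i\varphi_i^{2c_i}\quad{\rm of}\quad
\omega_{\cX/A}^{\otimes2|\la|}\otimes\cL^{\otimes2}.$$
This section extends over the finitely many missing points of the smooth locus. Its restriction to
$C^\circ$ is the corresponding section for $f_C$, multiplied by the equation of $2Z$. The restriction
is non-zero because $f_C$ is non-degenerate. Therefore the divisor of $\varphi$ has no vertical
component near $C^\circ$, and equals $2\bar R$ there. It follows that
$\bar R|_{C^\circ}=(R_\la(f_C)+Z)|_{C^\circ}$, which proves the second assertion.
\end{proof}

\section{Horizontal curves of general moduli}

We first explain how a family over $A$ is obtained from a statement about general curves. Since all
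$c_i$ are positive, formula (\ref{pl}) bounds the degree of each $\divi(\varphi_i)$ in terms of $g$ and
$d_\la(f)$. So $f$ has finitely many possible homology classes once these two numbers are fixed.
Hence the smooth $m$-pointed curves of genus $g$, together with a non-degenerate horizontal curve of
given degree $d_\la$, form a stack of finite type. A lower bound for the ramification at the marked
points defines a closed substack, and the image of this substack in $\cM_{g,m}$ is constructible.

Suppose this image meets an irreducible closed substack $\mathcal N\subset\cM_{g,m}$ in a dense
subset. Then it contains a dense open subset of $\mathcal N$. Let $\cX_0$ be any stable curve in the
closure of $\mathcal N$. There is an arc through $\cX_0$ whose generic point lies in that open subset.
After a base change we obtain a family $\cX\to\spec A$ with special fiber $\cX_0$, together with a
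horizontal curve $f_K$ having the given degree and ramification.

\subsection{General pointed curves}

\begin{theo}\label{pointed}
Fix integers $g,m\geq0$ and $d$, and let $(X,p_1,\dots,p_m)$ be a general pointed curve of genus $g$.
If $f\colon X\to G/B$ is a non-degenerate horizontal curve with $d_\la(f)=d$, then
$$d\geq(g+2)|\la|+\sum_{j=1}^mR_\la(f,p_j).$$
\end{theo}

\begin{proof}
Adding marked points only strengthens the inequality, so we may assume $m\geq3$. Let $\cX_0$ be the
stable curve consisting of a smooth rational curve, which carries the marked points, and of $g$
elliptic curves $C_1,\dots,C_g$, each attached to the rational curve at one point.

If the theorem fails, the preceding discussion gives a family $\cX$ with this special fiber and a
curve $f_K$ that violates the inequality. The divisor $\bar R$ is finite and flat over $A$, so its
local intersection numbers with $\cX_0$ add up to $\deg R_\la(f_K)$.

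We apply Proposition \ref{aspect} to each $C_i$. By Lemma \ref{spec} and Corollary \ref{tail}, the
points of $C_i^\circ$ contribute at least $3|\la|$ to this sum. The marked section $p_j$ appears in
$\bar R$ with coefficient $R_\la(f_K,p_j)$, and it meets $\cX_0$ away from all the $C_i^\circ$. All other
contributions are non-negative. Using (\ref{pl}) we get
$$d+(2g-2)|\la|\geq3g|\la|+\sum_jR_\la(f_K,p_j).$$
So $f_K$ satisfies the inequality after all, a contradiction.
\end{proof}

For $m=1$ this inequality is sharp in every genus. Indeed, a general pointed curve $(X,p)$ has a
function $\pi$ with polar divisor $(g+1)p$. By (\ref{comp}), the curve $f=\iota\circ\pi$ has
$d_\la(f)=(2g+2)|\la|$ and $R_\la(f,p)=g|\la|$.

\subsection{Curves of given gonality}

Let $\cM^1_{g,k}\subset\cM_g$ be the locus of curves having a non-constant map to $\Po$ of degree at
most $k$. It is irreducible, and it is all of $\cM_g$ when $2k\geq g+2$, see \cite{HM,KL}. By a
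general $k$-gonal curve we mean a general member of this locus.

\begin{prop}\label{gonal}
Let $2\leq k\leq(g+2)/2$ and let $X$ be a general $k$-gonal curve of genus $g$. Then every
non-degenerate horizontal curve $f\colon X\to G/B$ satisfies $d_\la(f)\geq2k|\la|$.
\end{prop}

\begin{proof}
For $g=2k-2$ this follows from Theorem \ref{pointed}, applied to the finitely many degrees
$d<2k|\la|$.

Let $g>2k-2$. Take a general curve $C$ of genus $2k-2$ and a simply branched cover $C\to\Po$ of degree
$k$. Take a second cover of $\Po$ of degree $k$, consisting of a smooth connected double cover of
genus $g-2k+1$ and of $k-2$ disjoint copies of $\Po$. Gluing the two covers along an unramified fiber
produces an admissible cover of degree $k$ and arithmetic genus $g$. By \cite{HM}, the stable model
$\cX_0$ of its source lies in the closure of $\cM^1_{g,k}$. The curve $C$ is the normalization of one
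of its components.

If the proposition fails, we obtain a family $\cX$ with special fiber $\cX_0$ and a curve $f_K$ with
$d_\la(f_K)<2k|\la|$. Proposition \ref{aspect} and Lemma \ref{spec} then give a non-degenerate
horizontal curve $f_C$ with $d_\la(f_C)<2k|\la|$. This contradicts the case $g=2k-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{0.2}]
For a fixed $\la$, the lower bounds are Theorem \ref{pointed} with $m=0$, applied to the finitely many
degrees $d<(g+2)|\la|$, and Proposition \ref{gonal}. Both sides of these bounds are additive in $\la$,
and the monoid of self-dual dominant weights is finitely generated. Hence one open set of curves
serves for all $\la$.

If $X$ has a map $\pi$ to $\Po$ of degree at most $k$, then $d_\la(\iota\circ\pi)\leq2k|\la|$ by
(\ref{comp}). This shows that the bound for $k$-gonal curves is attained. When $g$ is even, every
curve of genus $g$ has such a map with $k=(g+2)/2$, so the first bound is attained as well.
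\end{proof}

\section{Superminimal surfaces and associated curves}

\subsection{Surfaces in spheres}

We equip $\CC^{2n+1}$ with its standard symmetric bilinear form. Let $\xi\colon X\to\bP^{2n}$ be a
holomorphic curve not contained in a hyperplane. We let $W_i\subset\CC^{2n+1}\otimes\cO_X$ be its
osculating subbundle of rank $i$, which is generically spanned by $\xi,\xi',\dots,\xi^{(i-1)}$. The
curve is called totally isotropic if $W_n$ is isotropic. In that case $W_{n+1}=W_n^\perp$.

We use the following theorem of Calabi \cite{Ca1,Ca2}; see also \cite{Bar,EW}. {\sl Up to sign, the
linearly full superminimal surfaces $\phi\colon X\to S^{2n}$ correspond bijectively to the totally
isotropic curves $\xi\colon X\to\bP^{2n}$ not contained in a hyperplane. The map $\phi$ is the real
unit vector orthogonal to $W_n\oplus\overline{W}_n$.}

Under this correspondence
\begin{equation}\label{area}
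\Area(\phi)=2\pi\deg W_n^\vee .
\end{equation}
This formula is also classical, and we recall the reason in order to fix the constant. We have
$W_{n+1}=W_n\oplus\CC\phi$. Hence the second fundamental form of $W_n$ sends a holomorphic section $w$
to $\langle w_z,\phi\rangle\phi=-\langle w,\phi_z\rangle\phi$. The vector $\phi_z$ is orthogonal to
$\phi$ and to $\overline W_n$, so it lies in $\overline W_n$, and the second fundamental form has norm
$|\phi_z|$. The first Chern form of $W_n^\vee$ is therefore
$\frac{\sqrt{-1}}{2\pi}|\phi_z|^2dz\wedge d\bar z$, which is $1/2\pi$ times the area form of $\phi$.

\begin{proof}[Proof of Theorem \ref{0.1}]
Let $G=SO_{2n+1}$. Then $G/B$ is the variety of isotropic flags $W_1\subset\dots\subset W_n$. The
distribution $H$ consists of the tangent vectors that move each $W_i$ inside $W_{i+1}$, where
$W_{n+1}=W_n^\perp$.

The osculating flag of $\xi$ is thus a horizontal curve $f$. Its components $\varphi_i$ are the maps
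$$W_i/W_{i-1}\longrightarrow K_X\otimes W_{i+1}/W_i,\qquad 1\leq i\leq n,$$
induced by differentiation. They are non-zero because $\xi$ lies in no hyperplane. So $f$ is
non-degenerate.

Let $\la$ be the highest weight of $\bigwedge^n\CC^{2n+1}$. It is self-dual, and
$f\sta\cO(\la)=\det W_n^\vee$. In the usual coordinates $\la=(1,\dots,1)$ and
$\rho^\vee=(n,n-1,\dots,1)$, so $|\la|=n(n+1)/2$. By (\ref{area}) we have $\Area(\phi)=2\pi d_\la(f)$,
and both lower bounds follow from Theorem \ref{0.2}.

Finally, the composite of a map $X\to\Po$ of degree $k$ with Bor\r{u}vka's sphere is linearly full and
superminimal, and has area $2\pi n(n+1)k$. This gives the equalities.
\end{proof}

In the same way, Corollary \ref{gap} shows that a linearly full superminimal surface of positive
genus in $S^{2n}$, of any conformal type, has area at least $4\pi n(n+1)$. The conformal types on
which this area occurs are exactly the double covers of $\Po$.

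\subsection{Two further applications}

The linearly full pseudoholomorphic curves of null torsion in the nearly K\"ahler $S^6$, introduced
by Bryant \cite{Br2}, are superminimal, and Bor\r{u}vka's sphere in a suitable position is one of
them \cite{BVW}. Taking $n=3$ in Theorem \ref{0.1}, we obtain

\begin{coro}
A linearly full, possibly branched, pseudoholomorphic curve of null torsion in $S^6$ whose domain is
a general Riemann surface of genus $g$ has area at least $12\pi(g+2)$. This value is attained for
every even $g$.
\end{coro}

Next let $X\to\bP^r$ be a morphism whose image spans $\bP^r$. For $1\leq j\leq r$, let $d_j$ be the
degree of the associated curve in the Grassmannian of $j$-dimensional subspaces of $\CC^{r+1}$. Thus
$d_1$ is the degree and $d_r$ is the class. The sum of the $j$-th and the $(r+1-j)$-th fundamental
weights of $PGL_{r+1}$ is self-dual and has height $j(r+1-j)$. Theorem \ref{0.2} gives

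\begin{coro}
If $X$ is a general curve of genus $g$, then
$$d_j+d_{r+1-j}\geq j(r+1-j)(g+2)\qquad{\rm for}\ 1\leq j\leq r.$$
In particular the degree and the class add up to at least $r(g+2)$. For even $g$, all these bounds
are attained by a cover of the rational normal curve.
\end{coro}

\section{Some Comments}

For the general curve of odd genus $g\geq 3$, our results place the least area in $S^{2n}$ between
$\pi n(n+1)(g+2)$ and $\pi n(n+1)(g+3)$. We expect the upper value to be the correct one, so that the
least area would be $2\pi n(n+1)$ times the gonality in this case too. The count of ramification
points used here does not detect the difference. Nor have we shown, in even genus, that the covers
of Bor\r{u}vka's sphere are the only minimizers.

The minimizers we exhibit are branched when $g>0$. The lower bounds of course apply to immersions as
well, but for those the least area should be larger. It would be interesting to know whether it is
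governed by the expected dimension mentioned in the introduction.

Self-duality cannot be dropped from Theorem \ref{0.2}. The standard representation of
$\mathfrak{sl}_{r+1}$ has height $r/2$, while every curve of genus $g$ has a map of degree at most
$g+r$ whose image spans $\bP^r$. For an arbitrary dominant weight our method bounds only the sum of
its degree and that of its dual. To find the least degree for each weight separately, in types
$A_l$, $D_l$ and $E_6$, is a problem that contains the non-existence half of the classical
Brill--Noether theorem.

\end{document}
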